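\documentclass[12pt,english,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Mentors and the Red Queen:\\ The Long Run of Multi-Dimensional Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the long-run behaviour that can arise when agents learn different dimensions of a strategy from different mentors. Fix a symmetric game, and let the division of strategies into dimensions vary. Every closed path of mixed strategies has an explicit threshold recombination rate $r^*<1$. Below it, no interior trajectory of the recombinator dynamics follows the path. Above it, in almost every game with at least four actions, some division makes the population follow the path forever, and with rare errors it does so on an asymptotically stable set. We use this to determine the largest cost at which learning from many mentors can be evolutionarily stable against copying a single one. At high recombination rates this cost is $1-\max_y\min_z u(y,z)/u(z,z)$.
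\end{abstract}

\section{Introduction}
\epigraph{Now, here, you see, it takes all the running you can do, to keep in the same place.}{\textit{Through the Looking-Glass, Chapter 2}}

Models of imitation are useful because of what they rule out. Under the replicator dynamics a population need not reach an equilibrium, but it abandons strictly dominated actions, and on average it does as well as any fixed action. These conclusions do not depend on how strategies are described.

Arigapudi, Edhan, Heller and Hellman (2022) proposed a model in which the description matters. A strategy is a list of traits, one in each of several dimensions. With probability $1-r$ a new agent copies one successful mentor, and with probability $r$ she takes each trait from a different mentor. They studied the stationary states of these \emph{recombinator dynamics} and their local stability, and found that dominated behaviour can be stable.

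Two basic questions lie beyond a local analysis. What does multi-dimensional learning rule out in the long run, when the population need not come to rest? And when can this way of learning survive in competition with plain copying? The second question is the cultural version of the problem of the evolution of sex.

An analyst usually knows the payoffs of an interaction, but not how the agents divide their strategies into traits. We therefore fix the game and consider all of its \emph{representations}. A representation assigns a mixed strategy to each list of traits, and makes every pure action available. We ask which closed paths $\gamma$ of aggregate behaviour the population can follow in some representation. The answer depends on two ratios, both measured relative to the population's mean payoff:
\begin{enumerate}
\item \emph{Regret against actions}: $R_0(\gamma)$ is the best average performance of a fixed action over one lap of the path.
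\item \emph{Regret against the past}: $R_1(\gamma)$ is the best average performance, over any stretch of the path, of the behaviour that prevailed at the start of that stretch.
\end{enumerate}

The main results (Theorems \ref{thm:nec}--\ref{thm:suf}) show that $r^*(\gamma)=1-1/\max\{R_0(\gamma),R_1(\gamma)\}$ is an exact threshold. If $r<r^*(\gamma)$, no representation allows the population to follow $\gamma$. If $r>r^*(\gamma)$, some representation makes it do so, in almost every game with at least four actions. Thus two regret bounds are all that the game itself implies about periodic behaviour. Since $r^*(\gamma)<1$, under full recombination it implies nothing: the population can follow any closed path, in either direction, even when the game has a dominant action.

Theorem \ref{thm:cost} answers the second question. We let agents who recombine, at a cost, compete with agents who copy one mentor for free, and determine the largest cost at which recombination is asymptotically stable in some representation. At high recombination rates this cost is given by a max--min formula. It is positive exactly when the game has no globally neutrally stable strategy.

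A five-action game of fashion serves as a running example. There, recombination at \emph{any} positive rate can bear a twofold cost. In a variant of the game, recombination at any positive rate can keep nearly all agents forever on actions that earn half as much as an available alternative against every opponent.

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:regret} derives the regret bounds, and Section \ref{sec:main} shows that they characterise long-run behaviour. Section \ref{sec:cost} treats costly recombination, and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

The replicator dynamics eliminate strictly dominated strategies (Samuelson and Zhang, 1992) and have no regret against fixed actions (Hofbauer, Sorin and Viossat, 2009). Dominated strategies can survive under many other dynamics (Hofbauer and Sandholm, 2011; Mertikopoulos and Viossat, 2022). The absence of regret does not by itself exclude them (Viossat and Zapechelnyuk, 2013). Our representations are games with the same reduced normal form in the sense of Kohlberg and Mertens (1986).

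Recombination can stabilise suboptimal combinations of traits, as Waldman (1994) showed for sexual inheritance. The closest paper to this one is Arigapudi et al.\ (2022), whose dynamics we use. For a constant path, our threshold reduces to their condition of external stability against types. Our proofs do not rely on their stability theorems. In population genetics, recombination can produce cycles under constant selection (Akin, 1982; Hastings, 1981), and Weissman (2026) has recently found cycles and chaos in haploid models. These are results about specially chosen fitnesses.

The same holds for the universality theorems of Smale (1976) and of Andrade, Frongillo and Piliouras (2021), who choose the payoffs so as to obtain prescribed dynamics. Here the reduced game and the learning rule are both given, only the description of strategies is chosen, and there is a matching impossibility result. In this respect the characterisation resembles the Sonnenschein--Mantel--Debreu theorem (Debreu, 1974).

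One ingredient goes back to Leimar (2001), who argued that a `Darwinian demon' in charge of mutations could steer evolution almost anywhere. Lemma \ref{lem:uphill} is a precise form of this idea for matrix games. Its proof is the familiar approximation of curves by transverse curves in contact geometry (Geiges, 2008). Our main task is to do without the demon. All types are present at all times, including the best replies to current behaviour, and the dynamics are autonomous. We track frequencies on a logarithmic scale, as is customary for heteroclinic cycles (Gaunersdorfer, 1992).

Finally, the Red Queen hypothesis holds that perpetually changing selection pays for the twofold cost of sex (Maynard Smith, 1978). Hamilton (1980) gave models in which it does, whereas Otto and Nuismer (2004) found that species interactions typically select against sex. We are not aware of an earlier sharp bound, for a general game, on the cost that can be paid. The duality behind our max--min formula is a version of that between the Minty condition and strict expected variational inequalities in Anagnostides et al.\ (2025).

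\section{Model}\label{sec:model}
\subsection{Basic Setup}
Let $G=(B,u)$ be a symmetric two-player game with a finite action set $B$ and payoffs $u:B^2\to(0,\infty)$, extended bilinearly. Write $\Delta=\Delta(B)$, and let $|\cdot|$ be the $\ell^1$ norm. The \emph{relative payoff} of $y$ in a population that plays $z\in\Delta$ is
\[
v(y,z)=\frac{u(y,z)}{u(z,z)}.
\]
It is linear in $y$. With $K=\max u/\min u$, we have $1/K\le v\le K$ on $\Delta^2$.

\begin{example}[The fashion game]
There are five styles, $B=\mathbb Z/5\mathbb Z$. Matching the opponent pays $u(b,b)=10$, being one step ahead pays $u(b+1,b)=11$, and anything else pays $1$.
\end{example}

\subsection{Representations}
\begin{definition}
A \emph{representation} of $G$ consists of a finite set of types $A=A_1\times\dots\times A_D$ and a map $\varphi:A\to\Delta$ whose image contains every pure action. Type $a$ earns $u(\varphi(a),\varphi(a'))$ against type $a'$.
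\end{definition}

The elements of $A_d$ are the \emph{traits} of dimension $d$. For a state $x\in\Delta(A)$ and a trait $\alpha$, put
\[
X=\sum_a x(a)\varphi(a),\qquad p(\alpha)=\sum_{a\ni\alpha}x(a),\qquad q(\alpha)=\sum_{a\ni\alpha}x(a)\,v(\varphi(a),X).
\]
Thus $X$ is aggregate behaviour and $p(\alpha)$ is the frequency of $\alpha$. Mentors are sampled in proportion to their payoffs, and $q(\alpha)$ is the probability that a mentor carries $\alpha$.

\subsection{Recombinator Dynamics}
Given a recombination rate $r\in[0,1]$ and an error rate $\mu\ge0$, the state evolves by
\begin{equation}\label{eq:dyn}
\dot x(a)=(1-r)\,x(a)\,v(\varphi(a),X)+r\prod_{d=1}^Dq(a_d)-x(a)+\mu\,\mathcal Ex(a).
\end{equation}
For $\mu=0$ this is the equation of Arigapudi et al.\ (2022). The last term says that each trait of each agent is redrawn at rate $\mu$:
\[
\mathcal Ex(a)=\sum_{d=1}^D\bigl(\nu(a_d)\,x(a_{-d})-x(a)\bigr),
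\]
where $x(a_{-d})$ is the marginal frequency of $a_{-d}$ and $\nu$ is uniform on each $A_d$. Superscripts denote time. A trajectory is \emph{interior} if $x^0$ has full support.

\subsection{Closed Paths and Stability}
A \emph{closed path} is a continuous map $\gamma:\mathbb R\to\Delta$ of period $1$. We prescribe the route and the share of time spent on each part of it, but not the duration of a lap.

\begin{definition}
A trajectory \emph{$\e$-follows} $\gamma$ if for every $s\ge0$ there are $\theta\in\mathbb R$ and $L\ge1$ such that
\[
\bigl|X^t-\gamma\bigl(\theta+(t-s)/L\bigr)\bigr|\le\e\qquad\text{for all }t\in[s,s+L/\e].
\]
\end{definition}

An \emph{attractor} is a nonempty compact invariant set that is asymptotically stable.

\section{Regret and the Threshold of a Path}\label{sec:regret}
\subsection{Two Regret Bounds}
\begin{proposition}\label{prop:regret}
Along every interior trajectory, in every representation:
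\begin{enumerate}
\item $\limsup_{t\to\infty}\frac{1-r}{t}\int_0^tv(b,X^{t'})\,dt'\le1+D\mu$ for every action $b$;
\item $\frac{1-r}{t-s}\int_s^tv(X^s,X^{t'})\,dt'\le1+D\mu$ for all $s<t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Dropping nonnegative terms from \eqref{eq:dyn} and integrating gives
\[
\log\frac{x^t(a)}{x^s(a)}\ge(1-r)\int_s^tv(\varphi(a),X^{t'})\,dt'-(1+D\mu)(t-s).
\]
For part 1, take $s=0$ and $\varphi(a)=b$, and use $x^t(a)\le1$. For part 2, average over $a$ with weights $x^s(a)$. The average of the left-hand side is nonpositive by Jensen's inequality.
\end{proof}

\subsection{The Threshold}
\begin{definition}
For a closed path $\gamma$, let
\[
R_0(\gamma)=\max_{b\in B}\int_0^1v(b,\gamma(t))\,dt,\qquad
R_1(\gamma)=\sup_{\theta<\theta'}\frac1{\theta'-\theta}\int_\theta^{\theta'}v(\gamma(\theta),\gamma(t))\,dt,
\]
and $R(\gamma)=\max\{R_0(\gamma),R_1(\gamma)\}$. The \emph{threshold} of $\gamma$ is $r^*(\gamma)=1-1/R(\gamma)$.
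\end{definition}

Short intervals show that $R_1\ge1$. Hence $0\le r^*(\gamma)\le1-1/K$.

\addtocounter{example}{-1}
\begin{example}[continued]
Let $\gamma_\vartheta$ rest at each style $b$ for a time $(1-\vartheta)/5$ and then move along the edge to $b+1$ in time $\vartheta/5$. As $\vartheta\to0$, $R_0(\gamma_\vartheta)\to(10+11+3)/50=12/25$.

For small $\vartheta$ we also have $R_1(\gamma_\vartheta)=1$. To see this, start at a point $z$ of the edge from $b$ to $b+1$. Its relative payoff is at most $1$ until the path reaches $b+2$, and equals $1/10$ during the rest there. In the remainder of the lap it is at most $11/10$ during rests and at most $11$ during moves. So its running average never exceeds $1$, and $r^*(\gamma_\vartheta)=0$.
\end{example}

\section{Characterisation of Long-Run Behaviour}\label{sec:main}
\subsection{The Replicator Benchmark}
A type that gives weight to a strictly dominated action is itself strictly dominated by a mixture of pure types. The elimination theorem of Samuelson and Zhang (1992) therefore yields the following.

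\begin{fact}\label{fact}
If $r=\mu=0$, then in every representation and along every interior trajectory, the weight of $X^t$ on strictly dominated actions tends to zero.
\end{fact}

\subsection{Twisted Games}
Selection favours a small change of behaviour from $z$ in direction $w$ when $u(w,z)>0$. This defines a differential form $\omega_z(w)=u(w,z)$ on the affine hull of $\Delta$, with $d\omega(w,w')=u(w',w)-u(w,w')$.

\begin{definition}
The game is \emph{twisted} if (i) $\omega\wedge d\omega$ is not identically zero, and (ii) there is no affine hyperplane to which $\omega$ restricts as the zero form.
\end{definition}

\begin{proposition}
If $|B|\ge4$, then almost every game is twisted. So is every game in which $d\omega$ has rank at least four.
\end{proposition}
\begin{proof}
Put $m=|B|-1\ge3$. The map $u\mapsto\omega$ is linear and onto the $m(m+1)$-dimensional space of forms with affine coefficients. Condition (i) fails only on a proper algebraic subset. The forms that vanish on a given hyperplane make up a space of dimension $2m$, and hyperplanes depend on $m$ parameters. So (ii) fails on a set of dimension at most $3m<m(m+1)$. A two-form of rank at least four vanishes on no hyperplane, and this implies both conditions.
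\end{proof}

In the fashion game $d\omega$ has rank four, so the game is twisted.

\subsection{Main Results}
\begin{theorem}\label{thm:nec}
Let $G$ be any game and $\gamma$ a closed path. If $r<r^*(\gamma)$, there is $\e>0$ such that no interior trajectory $\e$-follows $\gamma$, in any representation and at any error rate with $D\mu\le\e$.
\end{theorem}

\begin{theorem}\label{thm:suf}
Let $G$ be twisted, $\gamma$ a closed path, $r^*(\gamma)<r\le1$ and $\e>0$. There are a representation, a number $\mu_0>0$, and an open set $V$ of interior states occupying at least a fraction $1-\e$ of the volume of $\Delta(A)$, such that:
\begin{enumerate}
\item For every $\mu\in[0,\mu_0]$, every trajectory starting in $V$ $\e$-follows $\gamma$.
\item For every $\mu\in(0,\mu_0]$, the set $V$ lies in the basin of an attractor, and every trajectory in this attractor $\e$-follows $\gamma$.
\end{enumerate}
\end{theorem}

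\begin{proof}[Proof of Theorem \ref{thm:nec}]
We have $(1-r)R(\gamma)>1$. Suppose that an interior trajectory $\e$-follows $\gamma$. Concatenating the windows in the definition shows that, along a sequence of times tending to infinity, the time average of $v(b,X^t)$ is within $O(\e)$ of $\int_0^1v(b,\gamma)$. Also, for fixed $\theta<\theta'$ and small $\e$, the first window contains a stretch on which $X^t$ traces $\gamma$ from $\theta$ to $\theta'$ within $\e$. The errors do not depend on the representation, so for small $\e$ one part of Proposition \ref{prop:regret} is violated.
\end{proof}

\begin{proof}[Sketch of proof for Theorem \ref{thm:suf}]
(The full proof is in Appendix \ref{app:A}.) In a twisted game, $\gamma$ can be approximated by a long, tightly wound closed curve along which selection always points forward. We cut this curve into $2D$ small steps and use $D$ binary dimensions. Each step replaces one trait of the prevailing type. A displaced trait declines for a while and then recovers, at rates chosen so that it returns on schedule.

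The danger comes from rare types that play very differently, since copying alone can make them grow for long periods. Regret against the past controls the descendants of types that once resembled the prevailing type. Regret against actions limits the growth of any other type to a bounded number of laps' worth. Such types combine many rare traits, and a long enough curve makes them too rare at birth for this growth to matter.
\end{proof}

\begin{corollary}
If $G$ is twisted and $r>1-1/K$, and in particular if $r=1$, the conclusions of Theorem \ref{thm:suf} hold for every closed path.
\end{corollary}

Even a very small recombination rate can overturn Fact \ref{fact}.

\addtocounter{example}{-1}
\begin{example}[continued]
Add a shoddy version of each style. It affects opponents as the genuine style does, but halves its user's payoff. The enlarged game is still twisted. Along the shoddy version of $\gamma_\vartheta$ we have $R_1=1$ as before, and $R_0\to24/25$. Its threshold is therefore zero for small $\vartheta$. For every $r>0$, some representation keeps all but $\e$ of aggregate play on shoddy styles forever. By contrast, a constant path supported on shoddy styles has threshold at least $1/2$.
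\end{example}

\begin{remark}
The representation is large and depends on $\gamma$, and its laps are slow. Without errors they lengthen gradually, while with errors their length settles at order $\log(1/\mu)$. The construction first yields an open set of initial states, for which part 1 survives all small perturbations of the payoffs on $A\times A$. The volume $1-\e$ is then obtained by duplicating traits.
\end{remark}

\section{The Cost of Many Mentors}\label{sec:cost}
\subsection{Extended Model}
Now let there be two kinds of agents with the same types and the same error rate. \emph{Copiers} imitate a single mentor. \emph{Recombinators} learn from other recombinators as before, and their payoffs are multiplied by $\beta\in(0,1]$. A new agent adopts the learning rule of her first mentor. The cost of recombination is $1-\beta$, and the twofold cost of sex corresponds to $\beta=1/2$.

Let $\psi(a)$ be the mass of copiers of type $a$, let $Z=\sum_a\psi(a)$, and let $x$ be the distribution of types among recombinators. Overall behaviour and the mean payoff are
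\[
W=(1-Z)X+\sum_a\psi(a)\varphi(a),\qquad \bar u=\beta(1-Z)\,u(X,W)+\sum_a\psi(a)\,u(\varphi(a),W).
\]
With $\hat v(a)=u(\varphi(a),W)/u(X,W)$ and $\hat q(\alpha)=\sum_{a\ni\alpha}x(a)\hat v(a)$, the dynamics are
\begin{equation}\label{eq:joint}
\begin{aligned}
\dot\psi(a)&=\psi(a)\Bigl(\frac{u(\varphi(a),W)}{\bar u}-1\Bigr)+\mu\,\mathcal E\psi(a),\\
\dot x(a)&=\frac{\beta u(X,W)}{\bar u}\Bigl((1-r)x(a)\hat v(a)+r\prod_d\hat q(a_d)-x(a)\Bigr)+\mu\,\mathcal Ex(a).
\end{aligned}
\end{equation}
At $Z=0$ this reduces to \eqref{eq:dyn}. We call recombination \emph{evolutionarily stable} if \eqref{eq:joint} has an attractor on which $Z=0$.

\subsection{Characterising the Sustainable Cost}
For $r>0$ define the nonincreasing function
\[
\kappa(r)=\inf\{R_0(\gamma):r^*(\gamma)<r\}.
\]
Its right limit $\kappa(r+)$ equals $\kappa(r)$ for all but countably many $r$.

\begin{theorem}\label{thm:cost}
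Let $0<r\le1$.
\begin{enumerate}
\item If $\beta<\kappa(r+)$, then in every representation and for all sufficiently small $\mu>0$, there is no interior initial state from which the copiers die out.
\item If $G$ is twisted and $\beta>\kappa(r)$, then in some representation recombination is evolutionarily stable for all sufficiently small $\mu>0$.
\item We have $\kappa(r)\ge\kappa$, with equality when $r>1-1/K$, where
\[
\kappa=\max_{y\in\Delta}\,\min_{z\in\Delta}\frac{u(y,z)}{u(z,z)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

In part 2 the recombinators outperform every fixed type over a lap, and the copiers cannot keep pace through errors alone. A strategy $y$ is \emph{globally neutrally stable} if $u(y,z)\ge u(z,z)$ for all $z$ (Hofbauer and Sandholm, 2009). Such a strategy exists exactly when $\kappa=1$.

\begin{corollary}
Let $G$ be twisted and $r>1-1/K$. Some representation makes recombination evolutionarily stable at a positive cost, for all small $\mu>0$, if and only if $G$ has no globally neutrally stable strategy.
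\end{corollary}

\addtocounter{example}{-1}
\begin{example}[continued]
In the five-style game the uniform strategy earns $24/5$ against everything, and $u(z,z)\le10$. So $\kappa\ge12/25$, and the paths $\gamma_\vartheta$ give $\kappa(r)=12/25$ for every $r>0$. At every positive recombination rate, costs below $52\%$ can be sustained and costs above $52\%$ cannot.
\end{example}

\section{Conclusion}\label{sec:concl}
In almost every game with four or more actions, two regret bounds determine which periodic behaviours multi-dimensional imitation can sustain. Any sharper prediction about such behaviour requires knowledge of how agents divide their strategies into traits. The same freedom allows recombinators to outperform every fixed strategy, and it determines how much they can afford to pay for their way of learning.

Theorem \ref{thm:suf} leaves open the boundary case $r=r^*(\gamma)$ and games that are not twisted, which include common-interest games and all games with at most three actions. It would also be useful to know which further restrictions appear when the number of dimensions is bounded, and whether the same thresholds hold for inheritance from two parents.

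\section*{References}
{\small\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Akin, E. (1982). Cycling in simple genetic systems. \emph{J. Math. Biol.} 13.
\item Anagnostides, I., G. Farina, T. Sandholm and B. H. Zhang (2025). A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432.
\item Andrade, G. P., R. Frongillo and G. Piliouras (2021). Learning in matrix games can be arbitrarily complex. arXiv:2103.03405.
\item Arigapudi, S., O. Edhan, Y. Heller and Z. Hellman (2022). Mentors and recombinators: Multi-dimensional social learning. arXiv:2205.00278.
\item Conley, C. (1978). \emph{Isolated Invariant Sets and the Morse Index}. AMS.
\item Debreu, G. (1974). Excess demand functions. \emph{J. Math. Econ.} 1.
\item Gaunersdorfer, A. (1992). Time averages for heteroclinic attractors. \emph{SIAM J. Appl. Math.} 52.
\item Geiges, H. (2008). \emph{An Introduction to Contact Topology}. Cambridge University Press.
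\item Hamilton, W. D. (1980). Sex versus non-sex versus parasite. \emph{Oikos} 35.
\item Hastings, A. (1981). Stable cycling in discrete-time genetic models. \emph{PNAS} 78.
\item Hofbauer, J. and W. H. Sandholm (2009). Stable games and their dynamics. \emph{J. Econ. Theory} 144.
\item Hofbauer, J. and W. H. Sandholm (2011). Survival of dominated strategies under evolutionary dynamics. \emph{Theor. Econ.} 6.
\item Hofbauer, J., S. Sorin and Y. Viossat (2009). Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.} 34.
\item Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54.
\item Leimar, O. (2001). Evolutionary change and Darwinian demons. \emph{Selection} 2.
\item Maynard Smith, J. (1978). \emph{The Evolution of Sex}. Cambridge University Press.
\item Mertikopoulos, P. and Y. Viossat (2022). Survival of dominated strategies under imitation dynamics. arXiv:2209.08416.
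\item Montgomery, R. (2002). \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}. AMS.
\item Otto, S. P. and S. L. Nuismer (2004). Species interactions and the evolution of sex. \emph{Science} 304.
\item Samuelson, L. and J. Zhang (1992). Evolutionary stability in asymmetric games. \emph{J. Econ. Theory} 57.
\item Smale, S. (1976). On the differential equations of species in competition. \emph{J. Math. Biol.} 3.
\item Viossat, Y. and A. Zapechelnyuk (2013). No-regret dynamics and fictitious play. \emph{J. Econ. Theory} 148.
\item Waldman, M. (1994). Systematic errors and the theory of natural selection. \emph{Amer. Econ. Rev.} 84.
\item Weissman, D. B. (2026). Constant selection on haplotypes can maintain genetic diversity and lead to cycles and chaos. arXiv:2612.27555.
\end{list}}

\newpage
\appendix
\section*{Appendix}
\section{Formal Proof of Theorem \ref{thm:suf}}\label{app:A}
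\subsection{Proof Outline}
We first build the curve and the representation. We then show that the traits replace one another on schedule as long as no two traits are too strongly correlated (Lemma \ref{lem:clock}). Conversely, the schedule keeps these correlations small (Lemma \ref{lem:pair}). Together the two statements hold forever.

Assume $\e<1$, write $R=R(\gamma)$ and $R_0=R_0(\gamma)$, and let $\Lambda\ge1$ be a Lipschitz constant of $v$ in each argument. The constants are chosen in the following order.
\begin{enumerate}
\item $\sigma>0$ with $(1-r)R\le1-7\sigma$, an integer $n\ge\max\{2K/\sigma,1/\e\}$, and $\eta=\min\{\e/3,\sigma/(20\Lambda)\}$.
\item $h\in(0,1/24)$ such that $|\gamma(\theta)-\gamma(\theta')|\le\eta$ when $|\theta-\theta'|\le3h$.
\item $\delta>0$ with $n^2\delta/h$ below a small absolute constant, and $\zeta=\delta^3/6$.
\item $\Omega\ge160K^2n/(\eta h)^2$ and a curve $\Gamma$, from Lemma \ref{lem:uphill}.
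\item A large integer $Q$. Put $D=2Q$, $N=4Q$, $g=\Omega/N$, $H=\lfloor\eta hN/3\rfloor$ and $M=4K^D(1+2^D)(1+1/\sigma)$.
\item A large number $T$ and a small number $\xi>0$.
\item Error distributions $\nu$ with full support, not necessarily uniform, and then a small $\mu_0>0$.
\end{enumerate}
For $\mu\in[0,\mu_0]$ put $F=g^{-1}\log(1/\mu)\in[3QT,\infty]$. Constants in $O(\cdot)$ do not depend on the choices in items 5--7. The letter $C$ denotes constants that may also depend on $Q$, but not on items 6--7.

\subsection{An Uphill Curve}
Call a polygon with at least one edge \emph{uphill} if $\omega_z(z''-z')>0$ at every point $z$ of every edge $[z',z'']$. As $G$ is twisted, some coefficient of $\omega\wedge d\omega$ is a nonzero affine function. Its zero set $\Sigma$ is a hyperplane or is empty.

\begin{lemma}\label{lem:connect}
Let $U$ be a convex open subset of the interior of $\Delta$. For any $y,y'\in U\setminus\Sigma$, possibly equal, there is an uphill polygon in $U$ from $y$ to $y'$.
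\end{lemma}
\begin{proof}
First let $y,y'$ lie in the same component $U'$ of $U\setminus\Sigma$. The set $\mathcal R$ of endpoints of uphill polygons in $U'$ from $y$ is open, and its closure contains $y$. This closure is invariant under the flow in $U'$ of any smooth field $w$ with $\omega(w)=0$. Indeed, add to $w$ a small multiple of a field $w_0$ with $\omega(w_0)=1$, and follow a fine Euler polygon from a nearby point of $\mathcal R$.

Since $\omega\wedge d\omega\ne0$ on $U'$, the fields with $\omega(w)=0$ and their brackets span every tangent space. The Chow--Rashevskii theorem (Montgomery, 2002, Chapter 2) states that any two points of the connected set $U'$ are then joined by finitely many integral curves of such fields. So $\mathcal R$ is dense in $U'$. It meets the nonempty open set of points from which one uphill edge leads to $y'$.

If $\Sigma$ cuts $U$, condition (ii) gives a point of $\Sigma\cap U$ and a vector tangent to $\Sigma$ there on which $\omega$ is positive. Tilting this vector gives short uphill edges that cross $\Sigma$ in either direction.
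\end{proof}

\begin{lemma}\label{lem:uphill}
For arbitrarily large values of $\Omega$ there is a Lipschitz closed path $\Gamma$ in the interior of $\Delta$ with $|\Gamma-\gamma|\le\eta$ and $v(\Gamma',\Gamma)=\Omega$ almost everywhere.
\end{lemma}
\begin{proof}
Choose an integer $m$ such that $\gamma$ varies by less than $\eta/8$ on intervals of length $2/m$. For $j\in\mathbb Z/m\mathbb Z$, pick an interior point $y_j\notin\Sigma$ within $\eta/8$ of $\gamma(j/m)$. Lemma \ref{lem:connect} gives an uphill loop at $y_j$ and an uphill polygon from $y_j$ to $y_{j+1}$, both within $\eta/2$ of $\gamma(j/m)$.

Measure length by $\int v(dz,z)$. Repeat each loop until the $j$-th portion has length between $\ell$ and $\ell+\ell_0$, where $\ell_0$ does not depend on $\ell$. Traverse the resulting closed polygon at constant speed in unit time. For large $\ell$ the $j$-th portion is traversed during $[(j-1)/m,(j+2)/m]$, and the claim follows.
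\end{proof}

Put $z_k=\Gamma(k/N)$. Then $|z_{k+1}-z_k|=O(1/N)$, and
\begin{equation}\label{eq:step}
v(z_{k+1}-z_k,z)=g+O(N^{-2})\qquad\text{whenever }|z-z_k|=O(1/N).
\end{equation}

\subsection{The Representation}
The traits are the elements of $\mathbb Z/N\mathbb Z$. Traits $j$ and $j+D$ form one binary dimension. The $k$-th \emph{resident} is the type
\[
a^k=\{k-D+1,\dots,k\}.
\]
The Hamming distance $\dist(a^k,a^l)$ is the cyclic distance from $k$ to $l$. For $1\le i\le D$, let $a^{k,i}$ be obtained from $a^k$ by substituting trait $k+i$ for trait $k+i-D$. Then
\[
a^{k,1}=a^{k+1},\qquad a^{k,D}=a^{k-1},\qquad a^{k,D-1}=a^{k-2,2}.
\]
There are no other coincidences among these types. Indeed, for $3\le i\le D-2$ the set $a^{k,i}$ has exactly one isolated element, $k+i$, and the next run of consecutive traits has length $i-1$. The set $a^{k,2}$ has two isolated elements and one long run, which ends at $k$.

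While $a^k$ prevails, we want trait $k+i$ to grow at rate $gc_i$, where
\[
c_i=1-\frac{\delta(i-1)}Q\quad(1\le i\le Q),\qquad c_i=-1-\frac{\delta(D+1-i)}Q\quad(Q<i\le D).
\]

Choose types $a^{(b)}$, $b\in B$, at distance more than $3hN$ from one another and from all residents. This is possible for large $Q$, because a Hamming ball of radius $3hN\le D/4$ contains at most a fraction $e^{-D/8}$ of the types. Let $a^{k(a)}$ be a resident nearest to $a$, let $z^\circ$ be the barycentre of $\Delta$, and let $\chi(t)=\max\{0,1-t/(hN)\}$. Define
\[
\varphi_0(a)=z^\circ+\chi\bigl(\dist(a,a^{k(a)})\bigr)(z_{k(a)}-z^\circ)+\sum_{b}\chi\bigl(\dist(a,a^{(b)})\bigr)(b-z^\circ).
\]
At most one weight is nonzero, so $\varphi_0(a)\in\Delta$. Also $\varphi_0(a^k)=z_k$ and $\varphi_0(a^{(b)})=b$. Let $\varphi=\varphi_0$, except that
\[
\varphi(a^{k,2})=z_{k+1},\qquad \varphi(a^{k,i})=z_k+\frac{gc_i}{v(z_{k+1}-z_k,z_k)}(z_{k+1}-z_k)\quad(3\le i\le D-2).
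\]
These changes have size $O(1/N)$, and they stay in $\Delta$ for large $Q$. The representation has three properties.
\begin{itemize}
\item[(P1)] $v(\varphi(a^{k,i}),z_k)-1=gc_i$. This is exact for $3\le i\le D-2$, and holds up to $O(N^{-2})$ for the other four values of $i$.
\item[(P2)] If $\dist(a,a^k)\le2$, then $|\varphi(a)-z_k|=O(1/N)$.
\item[(P3)] If $\dist(a,a')\le3H$, then $|\varphi(a)-\varphi(a')|\le6\eta$.
\end{itemize}
The first two follow from \eqref{eq:step} and the definitions. For (P3), only one weight can be nonzero at $a$ or $a'$, and it changes by at most $\eta$, which contributes $2\eta$. If the first weight is nonzero at both types, then $k(a)$ and $k(a')$ are within $3hN$, so $|z_{k(a)}-z_{k(a')}|\le3\eta$. The passage from $\varphi_0$ to $\varphi$ contributes at most $\eta$.

\subsection{A Recursion for the Schedule}
Let $\tau_k$ denote the time for which $a^k$ prevails. For any sequence $(\tau_k)_{k\in\mathbb Z}$, put
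\[
m_k=\frac1Q\sum_{i=1}^Q\tau_{k-i},\qquad S_j^+=\sum_{i=1}^Qc_i\tau_{j-i},\qquad S_j^-=-\sum_{i=Q+1}^Dc_i\tau_{j-i}.
\]
The log-frequency of trait $j$ will fall by about $g\min\{S_j^-,F\}$, since errors stop it near $\log\mu$, and will then rise by about $gS_j^+$. The two amounts must balance:
\begin{equation}\label{eq:rec}
\bigl|S_{k+1}^+-\min\{S_{k+1}^-,F\}\bigr|\le\zeta m_k.
\end{equation}
For $k<0$ we fix the fictitious history $\tau_k=T\varrho^k$, where $\varrho>1$ solves $\varrho^{-Q}+\frac\delta Q\sum_{i=1}^Q\varrho^{-i}=1$.

\begin{lemma}\label{lem:rec}
If \eqref{eq:rec} holds for all $k\ge0$, then all $\tau_k$ are positive, and $\tau_l/\tau_k=1+O(\delta)$ for $|l-k|\le Q$, with an absolute constant. Moreover, $T/2\le m_k\le2F/Q$ for $k\ge0$.
\end{lemma}
\begin{proof}
Put $y_k=\tau_k-\tau_{k-Q}-\delta m_k$ and $Y_j=S_j^+-S_j^-$. The history has $y_k=0$. Direct calculation gives
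\begin{equation}\label{eq:id}
Y_j=\sum_{i=1}^Qy_{j-i},\qquad S_{k+1}^+-S_k^+=y_k+\delta\tau_{k-Q},\qquad m_{k+1}-m_k=\frac{\delta m_k+y_k}Q.
\end{equation}
Let $j_0\in(Q,\infty]$ be the first index with $S_{j_0}^->F$.

\emph{Before the floor is reached.} We claim that $|y_k|\le\delta^2m_k$ for $k\le j_0-2$. If this holds at all earlier indices, then $m$ is positive and increasing up to $k$, and $m_{k-Q}\le(1-\delta/3)m_k$. Hence
\[
|y_k|=|y_{k-Q}+Y_{k+1}-Y_k|\le\delta^2(1-\delta/3)m_k+2\zeta m_k=\delta^2m_k.
\]
It follows that $\tau_k-\tau_{k-Q}$ and $m_k-m_{k-Q}$ both equal $\delta m_k(1+O(\delta))$. Summing over $k,k-Q,k-2Q,\dots$ gives $\tau_k=m_k(1+O(\delta))$. If $j_0=\infty$, then $m_k$ is unbounded, so $F=\infty$ and the lemma is proved.

\emph{After the floor is reached.} Let $j_0<\infty$ and $k=j_0-1$. We have $Y_{k+1}-Y_k\le2\zeta m_k$ and $S_{k+1}^+-S_k^+\ge-2\zeta m_k$, so \eqref{eq:id} gives $y_k=O(\delta)m_k$. Put $\tau^*=F/\sum_{i\le Q}c_i$. As $|S_{j_0}^+-F|\le\zeta m_{j_0-1}$, there is an absolute constant $c\ge1$ with
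\begin{equation}\label{eq:band}
|\tau_l-\tau^*|\le c\delta\tau^*
\end{equation}
for $j_0-Q\le l<j_0$.

Now let $k\ge j_0$. Assume inductively that $S_k^->F$, that \eqref{eq:band} holds for $j_0-Q\le l<k$, and that $y_l\le-\delta\tau^*/2$ for $j_0\le l<k$. Then $S_{k+1}^+-S_k^+\le4\zeta\tau^*$, so also $y_k\le-\delta\tau^*/2$.

This implies $Y_{k+1}\le-\delta\tau^*/4$. If $k+1\ge j_0+Q$, use the first identity in \eqref{eq:id}. Otherwise write $Y_{k+1}=Y_{j_0}+\sum_{l=j_0}^k(y_l-y_{l-Q})$, where $Y_{j_0}\le2\zeta\tau^*$ and $|y_{l-Q}|\le2\delta^2\tau^*$. By \eqref{eq:rec} we must therefore have $S_{k+1}^->F$, and so $|S_{k+1}^+-S_k^+|\le4\zeta\tau^*$.

Since $|S_k^+-F|\le2\zeta\tau^*$ and $0\le1-c_i\le\delta$ for $i\le Q$, we have $|m_k-\tau^*|\le(2\zeta+c\delta^2)\tau^*$. Finally, $\tau_k=(1-\delta)\tau_{k-Q}+\delta m_k+S_{k+1}^+-S_k^+$ gives
\[
|\tau_k-\tau^*|\le\bigl((1-\delta)c\delta+c\delta^3+6\zeta\bigr)\tau^*\le c\delta\tau^*.
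\]
This completes the induction, and the lemma follows.
\end{proof}

\subsection{The Traits Keep to the Schedule}
A \emph{perturbed trajectory} is a piecewise $C^1$ curve of interior states satisfying
\begin{equation}\label{eq:pert}
\dot x(a)=\bigl[(1-r)v(\varphi(a),X)-1+\xi_1^t(a)\bigr]x(a)+r\bigl(1+\xi_2^t(a)\bigr)\prod_dq(a_d)+\mu\,\mathcal Ex(a),
\end{equation}
with $|\xi_1^t(a)|,|\xi_2^t(a)|\le\xi$. Summing over the carriers of a trait gives
\begin{equation}\label{eq:trait}
\dot p(\alpha)=q(\alpha)-p(\alpha)+O(\xi)p(\alpha)+\mu\bigl(\nu(\alpha)-p(\alpha)\bigr).
\end{equation}

Let $o_j=p(j)/p(j+D)$ be the odds of trait $j$. Put $t_0=0$, and let $t_{k+1}$ be the first time after $t_k$ at which $o_{k+1}=1$. \emph{Phase $k$} is the interval $[t_k,t_{k+1})$, and $\tau_k$ is its length. For $t$ in phase $k$ and $j=k+i$ with $1\le i\le D$, define
\[
S_j(t)=\sum_{l=j-D}^{k-1}c_{j-l}\tau_l+c_i(t-t_k).
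\]
Let $V_0$ be the open set of states with
\[
|\log o_j-gS_j(0)|<1\quad(1\le j\le D),\qquad \tfrac12\prod_dp(a_d)<x(a)<2\prod_dp(a_d)\quad(a\in A).
\]
It contains a product distribution. Write $p(\alpha,\alpha')$ for the joint frequency of two traits in different dimensions, and consider the bound
\begin{equation}\label{eq:pair}
p(\alpha,\alpha')\le M\,p(\alpha)\,p(\alpha')\qquad\text{for all such }\alpha,\alpha'.
\end{equation}
In the next three lemmas we fix a perturbed trajectory that starts in $V_0$ and satisfies \eqref{eq:pair} on $[0,t^*]$. All times lie in this interval.

\begin{lemma}\label{lem:clock}
At every time $t$ in phase $k$:
\begin{itemize}
\item[(a)] \eqref{eq:rec} holds for the indices $0,\dots,k-1$, and $t-t_k\le2m_k$;
\item[(b)] $|X^t-z_k|\le\eta$;
\item[(c)] $\dot p(\alpha)\ge-2\sigma p(\alpha)+\mu(\nu(\alpha)-p(\alpha))$ for every trait $\alpha$;
\item[(d)] $p(k+i)\le\exp\bigl(-\tfrac12gm_k\min\{i-1,D-i\}\bigr)$ for $1\le i\le D$.
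\end{itemize}
\end{lemma}
\begin{proof}
Let $\pi_d$ be the frequency of the trait of dimension $d$ that $a^k$ lacks. Call the dimension of trait $k$ \emph{active} while $t-t_k\le m_k/2$, and that of trait $k+1$ active in the rest of the phase. We use continuous induction on time. The hypothesis consists of (a) and
\begin{equation}\label{eq:inactive}
\pi_d\le1/T\quad\text{for every inactive dimension }d.
\end{equation}
Since $c_1=1$, the completed phase lengths can be continued by numbers $\hat\tau_k,\hat\tau_{k+1},\dots$ that satisfy \eqref{eq:rec} with zero error. Lemma \ref{lem:rec} applies to the continued sequence.

\emph{Step 1: selection on traits.} The ratio $q(\alpha)/p(\alpha)$ is the mean of $v(\varphi(a),X)$ over the carriers of $\alpha$. By \eqref{eq:pair}, at most a fraction $M\pi_d$ of these carriers differ from $a^k$ in another dimension $d$. So all but a fraction $C/T$ of them agree with $a^k$ outside the active dimension and the dimension of $\alpha$. By (P2), $|X-z_k|=O(1/N)$ and $q(\alpha)/p(\alpha)=1+O(1/N)$ for large $T$. This gives (b) and (c).

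While $o_j\le3$, equation \eqref{eq:trait} can be written as
\begin{equation}\label{eq:odds}
\dot o_j=f_jo_j+\mu\nu(j),\qquad f_j=\frac{q(j)}{p(j)}-\frac{q(j+D)}{p(j+D)}+O(\xi+\mu).
\end{equation}
In the first part of the phase, the carriers of the two active traits are nearly all of types $a^{k-1}$ and $a^k$ respectively. By \eqref{eq:step}, $f_{k+D}\le-g/2$. Thus $o_{k+D}$ stays below $3$ and below $3e^{-g(t-t_k)/2}+2\mu/g$. In the second part, similarly, $f_{k+1}\ge g/2$, while $o_{k+1}\le1$. Therefore the integral of $\sum_d\pi_d$ over the elapsed part of the phase is at most $C+Cm_k(T^{-1}+\mu)$.

\emph{Step 2: integrating the odds.} Let $j=k+i$. By \eqref{eq:pair} and (P1),
\[
|f_j-gc_i|\le C\Bigl(\sum_d\pi_d+\xi+\mu\Bigr),
\]
with an additional $O(N^{-2})$ for four values of $i$. Let $t'=t_{j-D}$ if $j\ge D$, and $t'=0$ otherwise. For $t'\le s\le t$, Step 1 gives
\[
\Bigl|\int_s^tf_j-g\bigl(S_j(t)-S_j(s)\bigr)\Bigr|\le O(m_kN^{-2})+C+Cm_k(T^{-1}+\xi+\mu)\le\tfrac12\zeta gm_k.
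\]
The last inequality uses $g=\Omega/N$, $m_k\ge T/2$ and the order in which the constants were chosen. By \eqref{eq:odds},
\[
o_j(t)=o_j(t')\exp\Bigl(\int_{t'}^tf_j\Bigr)+\mu\nu(j)\int_{t'}^t\exp\Bigl(\int_s^tf_j\Bigr)ds.
\]

The function $S_j$ first decreases and then increases, with slopes of absolute value between $1/2$ and $2$. Let $\underline S$ be its minimum on $[t',t]$. Up to errors $\frac12\zeta gm_k+C$, the first term has logarithm $gS_j(t)$. Up to the same errors, the second has logarithm at most $g(S_j(t)-F-\underline S)+\log\nu(j)$, with equality if $t-t'\ge1$.

If $\underline S\ge-F$, the second term is immaterial. If $\underline S<-F$, then $t-t'\ge1$ and $m_k\ge F/(3Q)$, so $|\log\nu(j)|$ is negligible against $\zeta gm_k$ for small $\mu_0$. In both cases
\begin{equation}\label{eq:log}
\bigl|g^{-1}\log o_j(t)-S_j(t)-(-F-\underline S)^+\bigr|\le\zeta m_k.
\end{equation}

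\emph{Step 3: closing the induction.} For $i\le Q$ we have $(-F-\underline S)^+=(S_j^--F)^+$, and the continued sequence satisfies $S_j^+=\min\{S_j^-,F\}$. For $i>Q$ we have $\underline S=S_j(t)$. So, up to an error $\zeta m_k$,
\[
g^{-1}\log o_{k+i}(t)=
\begin{cases}
c_i(t-t_k)-\sum_{l=k}^{k+i-1}c_{k+i-l}\hat\tau_l,&i\le Q,\\
\max\{S_{k+i}(t),-F\},&i>Q.
\end{cases}
\]
Take $i=1$. As $o_{k+1}\le1$, we get $t-t_k\le\hat\tau_k+\zeta m_k<2m_k$. When the phase ends, $o_{k+1}=1$ gives $|\tau_k-\hat\tau_k|\le\zeta m_k$, which is \eqref{eq:rec} for the index $k$.

For $2\le i\le D-1$, the same formula and Lemma \ref{lem:rec}, including $F\ge Qm_k/2$, give (d). The cases $i=1,D$ of (d) are trivial. The formula also gives $o_{k+1}\le e^{-gm_k/3}$ when $t-t_k\le m_k/2$, and $o_{k+D}\le e^{-gm_k/3}$ when $t-t_k\ge m_k/2$. Hence $\pi_d\le e^{-gT/6}<1/(2T)$ for every inactive $d$.

At mid-phase this strict bound covers both dimensions whose status changes, and at the end of a phase the active dimension does not change. So the hypothesis extends beyond $t$. At $t=0$, inequality \eqref{eq:log} holds by the definition of $V_0$, and Step 3 starts the induction. Phases last at least $T/4$, so they cannot accumulate.
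\end{proof}

\subsection{Rare Types Stay Rare}
For $s$ in phase $k$, let $L(s)=Nm_k$ be the current length of a lap. By Lemma \ref{lem:rec}, $1\le L(s)\le8F$. A \emph{lineage} is a path $\ell(\cdot)$ of the Markov chain on $A$ in which each trait is redrawn from $\nu$ at rate $\mu$.

\begin{lemma}\label{lem:lineage}
Let $s$ be in phase $k$.
\begin{itemize}
\item[(a)] If $s\le t\le s+3nL(s)$, then $|X^t-\gamma(k/N+(t-s)/L(s))|\le3\eta$ and $L(t)\le2L(s)$.
\item[(b)] Fix two dimensions. If a lineage has $J$ redraws in the other dimensions during $[s,t]$, then
\[
\int_s^tv(\varphi(\ell(t')),X^{t'})\,dt'\le(R_0+\sigma)(t-s)+KnL(s)+\frac J{2K}\log\frac1\mu.
\]
The last term is absent when $\mu=0$.
\item[(c)] If, in addition, $\ell(s)$ differs from $a^k$ in fewer than $H$ of the other dimensions, the same bound holds with $R$ in place of $R_0$ and without $KnL(s)$.
\end{itemize}
\end{lemma}
\begin{proof}
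(a) By Lemma \ref{lem:rec}, the completed phases among the next $4nN$ have length $m_k(1+O(n\delta))$. So if $t$ is in phase $l$, then $l<k+4nN$ and $(t-s)/m_k=l-k+O(n^2\delta N+1)$, with absolute constants. Hence $L(t)\le2L(s)$, and $l/N$ is within $h$ of $k/N+(t-s)/L(s)$. Now apply Lemma \ref{lem:clock}(b).

(b) First suppose that $\varphi(\ell(\cdot))$ stays within $6\eta$ of a fixed $y\in\Delta$ on $[s,t]$. If $t-s<nL(s)$, the integral is at most $KnL(s)$. Otherwise the second claim in (a) lets us cut $[s,t]$ into intervals $[s_i,s_{i+1}]$ of length between $nL(s_i)$ and $3nL(s_i)$. Each contains at least $n$ full laps and at most one incomplete lap. The average of the integrand on it is therefore at most $R_0+K/n+9\Lambda\eta\le R_0+\sigma$.

In general, cut $[s,t]$ at every $H$-th redraw in the other dimensions. By (P3), the preceding argument applies to each piece. There are at most $J/H$ cuts. Since $H\ge\eta hN/4$, together they add at most
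\[
\frac JH\,8KnF\le\frac{32Kn}{\eta h\Omega}\,JgF\le\frac J{2K}\log\frac1\mu.
\]

(c) On the first piece the lineage is within distance $3H$ of $a^k$, so it plays within $7\eta$ of $\gamma(k/N)$. If this piece is shorter than $nL(s)$, part (a) bounds the average on it by $R_1(\gamma)+10\Lambda\eta\le R+\sigma$. If it is longer, the term $KnL(s)$ was not needed.
\end{proof}

\begin{lemma}\label{lem:pair}
The bound \eqref{eq:pair} holds on $[0,t^*]$ with $M/2$ in place of $M$.
\end{lemma}
\begin{proof}
Let $P^s$ be the product of the trait frequencies at time $s$. Regard \eqref{eq:pert} as a linear equation in $x$ with a source term. The source is at most $2K^DP^s$, and $x^0\le2P^0$. The Feynman--Kac formula gives
\[
p^t(\alpha,\alpha')\le2K^D\Bigl(I(0,t)+\int_0^tI(s,t)\,ds\Bigr),
\]
where, for a lineage started from $P^s$ at time $s$,
\[
I(s,t)=\mathbb E\Bigl[\mathbf 1_{\{\alpha,\alpha'\in\ell(t)\}}\exp\int_s^t\bigl((1-r)v(\varphi(\ell(t')),X^{t'})-1+\xi\bigr)dt'\Bigr].
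\]
Apply Lemma \ref{lem:lineage} with the dimensions of $\alpha$ and $\alpha'$. Call $\ell(s)$ \emph{far} if the hypothesis of part (c) fails. The two distinguished coordinates, the number $J$, and the event of being far are independent. We estimate their contributions in turn.

The probability $f(t)$ that $\alpha\in\ell(t)$ solves $\dot f=\mu(\nu(\alpha)-f)$ with $f(s)=p^s(\alpha)$. By Lemma \ref{lem:clock}(c), $f(t)\le e^{2\sigma(t-s)}p^t(\alpha)$, and likewise for $\alpha'$. Next, $J$ is Poisson with mean at most $D\mu(t-s)$, so $\mathbb E\,\mu^{-J/2}\le e^{D\sqrt\mu(t-s)}$ when $\mu>0$.

Finally, a far type has at least $H$ traits that $a^k$ lacks. The numbers $\min\{i-1,D-i\}$ take each value twice, so any $H$ of them sum to at least $H(H-2)/4\ge H^2/5$. By Lemma \ref{lem:clock}(d) and the choice of $\Omega$,
\[
\mathbb P(\text{far})\le2^De^{-gm_kH^2/10}\le2^De^{-\Omega\eta^2h^2L(s)/160}\le2^De^{-KnL(s)}.
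\]
This offsets the term $KnL(s)$ in Lemma \ref{lem:lineage}(b).

We may assume $\xi+D\sqrt\mu\le\sigma$. The total exponential rate is then at most $(1-r)(R+\sigma)-1+5\sigma\le-\sigma$. Hence
\[
I(s,t)\le(1+2^D)e^{-\sigma(t-s)}p^t(\alpha)\,p^t(\alpha'),
\]
and the claim follows from the definition of $M$.
\end{proof}

\subsection{Completing the Proof}
\emph{Following the path.} On $V_0$ the bound \eqref{eq:pair} holds strictly. By Lemma \ref{lem:pair} and continuity, it holds for all time along every perturbed trajectory from $V_0$. Lemmas \ref{lem:clock} and \ref{lem:lineage} therefore hold for all time. By Lemma \ref{lem:lineage}(a), every such trajectory $\e$-follows $\gamma$.

\emph{The attractor.} Let $\mu>0$, let $\Phi_t$ be the flow of \eqref{eq:dyn}, and let $\mathcal N$ be the set of states visited by perturbed trajectories from $V_0$. By Lemma \ref{lem:clock}(c), trait frequencies are bounded away from zero on $\mathcal N$. By \eqref{eq:pert}, so are type frequencies.

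Let $x\in\overline{\mathcal N}$. If $x'\in\mathcal N$ is close to $x$ and $x''$ is close to $\Phi_1(x)$, then $\Phi_t(x')+t(x''-\Phi_1(x'))$, $0\le t\le1$, is a perturbed trajectory from $x'$ to $x''$. Thus $\Phi_1$ maps the compact forward invariant set $\overline{\mathcal N}$ into the interior of $\mathcal N$. For such a set, $\mathcal A=\bigcap_{t\ge0}\Phi_t(\overline{\mathcal N})$ is an attractor whose basin contains $\overline{\mathcal N}$ (Conley, 1978). Trajectories in $\mathcal A\subset\mathcal N$ are tails of perturbed trajectories from $V_0$, so they $\e$-follow $\gamma$.

\emph{The volume.} Choose a product state $x^\circ\in V_0$ with rational trait frequencies, and take these frequencies as $\nu$. Replace each trait $\alpha$ by $m\nu(\alpha)$ behaviourally identical copies, where $m$ is a large common denominator. Summing over copies maps trajectories of the enlarged representation with uniform errors to trajectories of the original one with errors drawn from $\nu$.

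The same map sends the uniform distribution on the enlarged simplex to the Dirichlet distribution with parameters $m^Dx^\circ(a)$. This distribution concentrates at $x^\circ$ as $m\to\infty$. So the set $V$ of interior states that map into $V_0$ has relative volume at least $1-\e$ for large $m$. The preimage of $\overline{\mathcal N}$ is compact, forward invariant, and mapped into its interior at time $1$. It therefore contains the required attractor. \qed

\section{Proof of Theorem \ref{thm:cost}}\label{app:B}
\subsection{Part 1}
Choose $r'>r$ with $\beta<\kappa(r')$. Let $\mu>0$ be so small that $\beta(1+D\mu)<\kappa(r')$ and $(1+D\mu)(1-r')<1-r$. Suppose that $Z^t\to0$ along an interior trajectory. Because of errors, $x^t$ is bounded away from the boundary.

Fix a small $\iota>0$ and a limit point of $x^t$. Choose $t_1$ with $Z^t\le\iota$ for $t\ge t_1$, and then a much larger $t_2$, such that $x^{t_1}$ and $x^{t_2}$ are both within $\iota$ of the limit point. The curve
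\[
\tilde x^t=x^t+\frac{t-t_1}{t_2-t_1}\,(x^{t_1}-x^{t_2}),\qquad t_1\le t\le t_2,
\]
is closed. Extend it periodically, and let $\gamma$ be its aggregate behaviour $\tilde X$, rescaled to period $1$. By \eqref{eq:joint},
\[
\frac d{dt}\log\tilde x(a)\ge(1-r)v(\varphi(a),\tilde X)-1-D\mu-O(\iota),
\]
where the constant may depend on the trajectory but not on $\iota$. The proof of Proposition \ref{prop:regret} now gives $(1-r)R(\gamma)\le1+D\mu+O(\iota)$. Hence $r^*(\gamma)<r'$ for small $\iota$; when $r=1$ this is automatic.

For a type $a$ that plays the pure action $b$,
\[
-\log\psi^{t_1}(a)\ge\log\frac{\psi^{t_2}(a)}{\psi^{t_1}(a)}\ge\int_{t_1}^{t_2}\Bigl(\frac{v(b,\tilde X^t)}\beta-1-D\mu-O(\iota)\Bigr)dt.
\]
For large $t_2$ this yields $R_0(\gamma)\le\beta(1+D\mu)+O(\iota)<\kappa(r')$, contradicting the definition of $\kappa(r')$.

\subsection{Part 2}
Choose $\gamma$ with $r^*(\gamma)<r$ and $R_0(\gamma)<\beta$. Note that $\beta>1/K$. Carry out the construction of Appendix \ref{app:A} with uniform $\nu$ and without duplicating traits, taking $\sigma$ so small that also $(R_0+\sigma)/\beta\le1-3\sigma$. Fix $\mu\in(0,\mu_0]$.

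There is $\bar Z>0$ such that, while $Z\le\bar Z$, the second equation in \eqref{eq:joint} has the form \eqref{eq:pert} and
\[
u(\varphi(a),W)/\bar u\le v(\varphi(a),X)/\beta+\sigma.
\]
Start with $x^0\in\mathcal N$, which is a neighbourhood of $\mathcal A$. As long as $Z\le\bar Z$, the curve $x^t$ continues a perturbed trajectory from $V_0$, so Lemma \ref{lem:lineage}(b) applies. The Feynman--Kac formula for the first equation in \eqref{eq:joint}, together with $1/\beta\le K$ and $L\le8F$, gives
\[
Z^t\le Z^0e^{8K^2nF}e^{-2\sigma t}\,\mathbb E\,\mu^{-J/2}\le Z^0e^{8K^2nF}e^{-\sigma t}.
\]
If $Z^0$ is small, then $Z^t$ never reaches $\bar Z$, and it remains small and tends to zero. The equation for $x$ is then \eqref{eq:dyn} with a small perturbation that vanishes in the limit. Since $\mathcal A$ is asymptotically stable for \eqref{eq:dyn}, a state $x^0$ near $\mathcal A$ stays near $\mathcal A$ and converges to it. Thus $\mathcal A\times\{\psi=0\}$ is an attractor of \eqref{eq:joint}.

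\subsection{Part 3}
If $y$ attains the maximum in the definition of $\kappa$, then $R_0(\gamma)\ge\int_0^1v(y,\gamma(t))\,dt\ge\kappa$ for every $\gamma$.

Conversely, apply the minimax theorem to $\Delta$ and the convex hull of the compact set $\{(v(b,z))_{b\in B}:z\in\Delta\}$. It gives a finitely supported distribution of $z$ with $\max_b\mathbb E\,v(b,z)=\kappa$. A closed path that rests at the support points for times proportional to their weights, and moves quickly between them, has $R_0$ arbitrarily close to $\kappa$. Its threshold is at most $1-1/K$. Hence $\kappa(r)=\kappa$ for $r>1-1/K$. \qed

\end{document}
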